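\documentclass[12pt,leqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[right=3cm,left=3cm,textheight=22cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{hyp}{Hypothesis}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bX}{\boldsymbol{X}}
\newcommand{\bY}{\boldsymbol{Y}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}
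\DeclareMathOperator*{\essinf}{ess\,inf}

\begin{document}

\title[Confinement of discrete minimisers]{Discrete minimisers of the interaction energy are confined whatever the singularity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35A15, 31C15, 49J45, 82B21}

\begin{abstract}
Let a pair potential be lower semicontinuous, bounded from below, locally integrable and attractive at long range. We prove that the diameter of the $N$-particle minimisers of its interaction energy stays bounded if the potential is unstable, and tends to infinity otherwise. This removes every further hypothesis at the origin from a theorem of Ca\~nizo and Patacchini, and settles its critical case. Without long-range attraction the bound survives under a mild condition at the origin, but not in general: we construct unstable potentials, smooth off the origin and with an arbitrarily weak singularity, for which boundedness or even existence of minimisers fails for infinitely many $N$.
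\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $W\colon\R^d\to\R\cup\{+\infty\}$ be a symmetric pair potential which is bounded from below. The \emph{discrete interaction energy} of a configuration $\bX=(x_1,\dots,x_N)\in\R^{Nd}$ and the \emph{continuum interaction energy} of a probability measure $\rho\in\cP(\R^d)$ are
\[
E_N(\bX):=\frac1{2N^2}\sum_{i\ne j}W(x_i-x_j),\qquad
E(\rho):=\frac12\iint W(x-y)\dd\rho(x)\dd\rho(y).
\]
Their global minimisers are called \emph{discrete} and \emph{continuum minimisers}. We ask when all the particles of a discrete minimiser stay in a ball whose radius does not depend on $N$. The answer involves the following notion from \cite{CCP,SST,CP}.

\begin{defn}[Instability]
Put $W_\infty:=\liminf_{|x|\to\infty}W(x)\in\R\cup\{+\infty\}$. The potential $W$ is \emph{unstable} if $E(\rho)<W_\infty/2$ for some $\rho\in\cP(\R^d)$, and \emph{stable} otherwise. It is \emph{strictly stable} if $E(\rho)>W_\infty/2$ for every $\rho\in\cP(\R^d)$.
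\end{defn}

We write $\mu_{\bX}:=\frac1N\sum_i\delta_{x_i}$, and say that configurations converge narrowly when these measures do. Our hypotheses are listed in Section~\ref{sec:hyp}. Hypothesis~\ref{hyp:basic} is lower semicontinuity and local integrability, and Hypothesis~\ref{hyp:attr} says that $W<W_\infty$ outside some ball.

\begin{thm}[Main result]\label{thm:main}
Under Hypotheses \ref{hyp:basic} and \ref{hyp:attr}, $E_N$ has a minimiser for each $N\ge2$. Let $(\bX_N)_{N\geq2}$ be any sequence of minimisers.
\begin{enumerate}
\item If $W$ is unstable, then $\diam\bX_N\le K$ for all $N$, where $K$ depends only on $W$. Every subsequence has a further subsequence which converges narrowly, up to translations, to a continuum minimiser.
\item If $W$ is stable, then $\diam\bX_N\to\infty$. If $W$ is strictly stable, then moreover $\sup_{z\in\R^d}\mu_{\bX_N}(B_R(z))\to0$ for every $R>0$.
\end{enumerate}
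\end{thm}

The two cases are complementary, so boundedness of the diameter is equivalent to instability. Part (1) applies to the power laws
\begin{equation}\label{eq:power}
W(x)=\frac{|x|^a}{a}-\frac{|x|^b}{b},\qquad -d<b<a,\qquad \frac{|x|^0}{0}:=\log|x|,
\end{equation}
in their whole locally integrable range and in every dimension. It applies equally to anisotropic, oscillating and discontinuous potentials.

Long-range attraction can be exchanged for Hypothesis~\ref{hyp:origin}. This asks that $W(0)$ be finite, or else that $W$ be continuous off the origin and radially decreasing near it up to a constant factor. In that case we can also locate every particle.

\begin{thm}[Potentials without attraction]\label{thm:tame}
Let $W$ be unstable and satisfy Hypotheses \ref{hyp:basic} and \ref{hyp:origin}. There are $N_0$ and $K$ such that, for $N\ge N_0$, minimisers $\bX_N$ of $E_N$ exist and have diameter at most $K$. Every subsequence of them has a further subsequence which, after translations, converges narrowly to a continuum minimiser $\rho$ and satisfies
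\[
\max_{x\in\bX_N}\dist\big(x,\{W*\rho\le 2E(\rho)\}\big)\to0 .
\]
\end{thm}

In particular, if the contact set $\{W*\rho\le2E(\rho)\}$ equals $\supp\rho$, the configurations converge to $\supp\rho$ in the Hausdorff distance.

These two theorems suggest that instability and Hypothesis~\ref{hyp:basic} alone should be enough. This is false.

\begin{thm}[Failure of confinement]\label{thm:counter}
Let $d\ge1$ and let $\omega\colon(0,1)\to(0,\infty)$ satisfy $\omega(r)\to\infty$ as $r\to0$. There are integers $N_k\to\infty$ and unstable potentials $W,\widetilde W$ which satisfy Hypothesis~\ref{hyp:basic}, are smooth on $\R^d\setminus\{0\}$, tend to $0$ at infinity and are at most $\omega(|x|)$ for small $x\ne0$, such that for every $k$:
\begin{enumerate}
\item for $W$, which is compactly supported, $E_{N_k}$ has minimisers of arbitrarily large diameter;
\item for $\widetilde W$, $E_{N_k}$ has no minimiser.
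\end{enumerate}
\end{thm}

Thus the strict inequality in Hypothesis~\ref{hyp:attr} cannot be made weak, and the finiteness of $W(0)$ in Hypothesis~\ref{hyp:origin} cannot be replaced by any bound on the growth of $W$ at the origin.

\medskip
\noindent\textbf{Previous results and motivation.}
The link between stability and the size of large groups of particles was observed numerically in \cite{DCBC}. Carrillo, Chipot and Huang \cite{CCH} bounded the diameter for \eqref{eq:power} with $1\le b<a$. The result we improve is \cite[Theorem 1.2]{CP}, by Ca\~nizo and Patacchini. They assume that $W$ is strictly increasing at long range, and either bounded and continuous or subject to two-sided differential inequalities which make it less singular than the Newtonian potential. They prove part (1) of Theorem~\ref{thm:main}, and the divergence of the diameter for strictly stable $W$. They expect the same for singularities between $|x|^{2-d}$ and $|x|^{-d}$ (see also \cite{CRL}), and they leave open the case in which $W$ is stable but not strictly stable. Theorem~\ref{thm:main} answers both questions. They also ask whether $H$-instability implies instability for singular potentials; Proposition~\ref{prop:H} shows that it does not.

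The closest later work is by Carazzato, Pratelli and Topaloglu \cite{CPT}. Under Hypothesis~\ref{hyp:basic} they prove that $E_N$ $\Gamma$-converges to $E$ and that, for unstable $W$, asymptotically minimal configurations converge narrowly to continuum minimisers, up to subsequences and translations. The narrow convergence in our theorems is therefore theirs. It gives no control of the diameter, since it does not see $o(N)$ stray particles. They also prove that discrete minimisers exist for infinitely many $N$ when an unstable $W$ tends to $0$ at infinity, and for all large $N$ when it is continuous off the origin and radially decreasing near it. Theorem~\ref{thm:tame} extends the latter result and supplements it with the diameter bound and the localisation. Theorem~\ref{thm:counter} shows that the former cannot be improved to all large $N$. The localisation is an analogue of the classical fact that weighted Fekete points lie in the contact set \cite[Chapter III]{ST}.

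Our constant $K$ comes from a compactness argument and is not explicit. We do not obtain rates of convergence.

\medskip
\noindent\textbf{Strategy of proof.}
The proof in \cite{CP} shows that all particles feel almost the same potential, and this is where the hypotheses at the origin are used. Much less is needed. Suppose that discrete minimisers converge narrowly to $\rho$. A distant particle feels a potential of at least about $W_\infty$, so it suffices to offer it \emph{some} better place, even one far from optimal. Such a place exists whenever
\begin{equation}\label{eq:lambda}
\lambda_\rho:=\essinf_{\R^d}W*\rho<W_\infty ,
\end{equation}
the essential infimum being taken with respect to Lebesgue measure. We then move all the stray particles at once to random points of a set where $W*\rho$ is close to $\lambda_\rho$. Only averages of $W$ enter this comparison, so local integrability is enough. Long-range attraction gives \eqref{eq:lambda} for free, at points well \emph{outside} the support of $\rho$. In the counterexample, by contrast, a hierarchy of wells produces saturated clusters to which no further particle can bind.

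\medskip
Section~\ref{sec:hyp} contains the hypotheses and notation. In Section~\ref{sec:cont} we establish \eqref{eq:lambda}, and in Section~\ref{sec:disc} we prove the confinement estimate. Theorems \ref{thm:main} and \ref{thm:tame} are deduced in Section~\ref{sec:limit}, and Theorem~\ref{thm:counter} is proved in Section~\ref{sec:counter}.

\section{Hypotheses and notation}\label{sec:hyp}

We denote by $B_R(z)$ the open ball of centre $z$ and radius $R$, and put $B_R:=B_R(0)$. The first hypothesis is in force throughout.

\begin{hyp}\label{hyp:basic}
$W\colon\R^d\to\R\cup\{+\infty\}$ is symmetric, lower semicontinuous, bounded from below and locally integrable.
\end{hyp}

\begin{hyp}\label{hyp:attr}
There is $R_W>0$ such that $W(x)<W_\infty$ whenever $|x|\ge R_W$.
\end{hyp}

This forces $W(x)\to W_\infty$ as $|x|\to\infty$. It is weaker than the strict monotonicity at long range assumed in \cite{CP}. Part (2) of Theorem~\ref{thm:main} needs some such condition: $W(x)=|x|^2\exp(-|x|)$ is stable, and its discrete minimisers have diameter $0$.

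\begin{hyp}\label{hyp:origin}
One of the following holds.
\begin{enumerate}
\item[(a)] $W(0)<+\infty$.
\item[(b)] $W(0)=+\infty$, $W$ is finite and continuous on $\R^d\setminus\{0\}$, and there are $C_W\ge1$ and $r_W>0$ such that
\[
W(x)\le C_WW(y)\quad\text{whenever }0<|y|\le|x|\le r_W .
\]
\end{enumerate}
\end{hyp}

The potentials \eqref{eq:power} satisfy all three hypotheses. They are unstable because $W_\infty=+\infty$ if $a\ge0$, while for $a<0$ the uniform measure on a large ball has negative energy.

Adding a positive constant to $W$ affects neither the hypotheses nor the conclusions. We therefore \emph{assume that $W\ge0$ until the end of Section~\ref{sec:growth}}. We use the notation
\begin{align*}
I(\rho)&:=\iint W(x-y)\dd\rho(x)\dd\rho(y), & e&:=\inf_{\cP(\R^d)}I,\\
H(\bX)&:=\sum_{i\ne j}W(x_i-x_j), & h_N&:=\inf_{\R^{Nd}}H,\qquad e_N:=\frac{h_N}{N(N-1)} .
\end{align*}
Instability means that $e<W_\infty$. We call $\bX\in\R^{Nd}$ an \emph{almost minimiser} if $H(\bX)\le h_N+1$. Sequences $(\bX_N)$ with $\bX_N\in\R^{Nd}$ may be indexed by any infinite set of integers $N\ge2$.

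If $\nu$ has a bounded, compactly supported density, local integrability implies that $W*\nu$ is continuous and that $I(\nu)<\infty$. In particular $e<\infty$.

\section{Potentials of continuum minimisers}\label{sec:cont}

All we need to know about continuum minimisers is contained in the next statement.

\begin{thm}\label{thm:level}
Let $W$ be unstable, let $\rho$ be a continuum minimiser and put $\lambda_\rho:=\essinf W*\rho$. Then $\lambda_\rho\ge e$, and $\supp\rho$ lies in the compact set $\{W*\rho\le e\}$. Moreover:
\begin{enumerate}
\item under Hypothesis~\ref{hyp:attr}, $\lambda_\rho<W_\infty$;
\item under Hypothesis~\ref{hyp:origin}(b), $\lambda_\rho=e<W_\infty$.
\end{enumerate}
\end{thm}

The proof uses three classical lemmas. The first is a form of the principle of descent \cite{Landkof}, the second gives the Euler--Lagrange conditions \cite{BCLR}, and the third is the continuity principle, proved by the cone argument of Ugaheri \cite{Ugaheri}.

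\begin{lem}\label{lem:descent}
Let finite nonnegative measures $\sigma_n$ converge narrowly to $\rho\in\cP(\R^d)$, and let $\lambda<W_\infty$. Then $W*\rho$ is lower semicontinuous, $\{W*\rho\le\lambda\}$ is compact, and every open set $G$ containing it satisfies
\[
\liminf_{n\to\infty}\ \inf_{\R^d\setminus G}W*\sigma_n>\lambda .
\]
\end{lem}

\begin{proof}
If $y_n\to y$, the translates of $\sigma_n$ by $-y_n$ converge narrowly to the translate of $\rho$ by $-y$. Since $W$ is nonnegative and lower semicontinuous, $\liminf W*\sigma_n(y_n)\ge W*\rho(y)$. If $|y_n|\to\infty$, then for every $L$
\[
W*\sigma_n(y_n)\ge\sigma_n(B_L)\inf_{|x|\ge|y_n|-L}W(x),
\]
so $\liminf W*\sigma_n(y_n)\ge W_\infty$. The choice $\sigma_n=\rho$ gives the first two claims. For the third, pick points $y_n\notin G$ along which the lower limit is attained, and extract a subsequence which converges or tends to infinity.
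\end{proof}

\begin{lem}\label{lem:EL}
If $\rho$ is a continuum minimiser, then $W*\rho=e$ holds $\rho$-almost everywhere, $W*\rho\le e$ on $\supp\rho$, and $W*\rho\ge e$ Lebesgue-almost everywhere.
\end{lem}

\begin{proof}
Let $\nu\in\cP(\R^d)$ with $I(\nu)<\infty$. Letting $t\downarrow0$ in $I((1-t)\rho+t\nu)\ge e$ gives $\int W*\rho\dd\nu\ge e$. Take for $\nu$ normalised restrictions of $\rho$, or of Lebesgue measure, to bounded sets. This shows that $W*\rho\ge e$ almost everywhere for both measures. As $\int W*\rho\dd\rho=e$, equality holds $\rho$-almost everywhere. The bound on $\supp\rho$ follows by lower semicontinuity.
\end{proof}

\begin{lem}\label{lem:cont}
Assume Hypothesis~\ref{hyp:origin}(b). Let $\rho\in\cP(\R^d)$ be compactly supported, with $u:=W*\rho\le e$ on $\supp\rho$. If $u(x_0)=e$, then $\limsup_{x\to x_0}u(x)\le e$.
\end{lem}

\begin{proof}
Fix a continuous $\chi$ with $\mathbf 1_{B_1}\le\chi\le\mathbf 1_{B_2}$ and put $u_\delta:=\big((1-\chi(\cdot/\delta))W\big)*\rho$. This function is continuous and $u_\delta\le u$. As $u(x_0)<\infty$, the point $x_0$ is not an atom of $\rho$, so $u_\delta(x_0)\to e$ as $\delta\to0$. Given $\eps>0$, choose $\delta\le r_W$ and then $\eta<\delta/2$ such that $u_\delta>e-\eps$ on $B_{3\eta}(x_0)$. Then
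\begin{equation}\label{eq:near}
\int_{B_\delta(z)}W(z-y)\dd\rho(y)\le u(z)-u_\delta(z)<\eps\quad\text{for all }z\in\supp\rho\cap B_{3\eta}(x_0).
\end{equation}

Let $x\in B_\eta(x_0)$. Cover $\R^d$ by $c_d$ closed cones with vertex $x$, in each of which any two directions make an angle of at most $\pi/3$. For such a cone $\Gamma$ put $S:=\Gamma\cap\supp\rho\cap\overline B_{2\eta}(x)$. If $S\ne\emptyset$, let $z$ be a point of $S$ nearest to $x$. For $y\in S$,
\[
|y-z|^2\le|y-x|^2+|z-x|^2-|y-x||z-x|\le|y-x|^2,
\]
so $W(x-y)\le C_WW(z-y)$. By \eqref{eq:near}, $\int_SW(x-y)\dd\rho(y)\le C_W\eps$. Summing over the cones gives $u(x)\le u_\eta(x)+c_dC_W\eps$. Now let $x\to x_0$ and then $\eps\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:level}]
The first assertions follow from Lemmas \ref{lem:descent} and \ref{lem:EL}. Let $\supp\rho\subset B_L$ and assume Hypothesis~\ref{hyp:attr}. If $W_\infty<\infty$, then $W*\rho(x)<W_\infty$ for all $|x|\ge L+R_W$. If $W_\infty=\infty$, then $W*\rho<W_\infty$ almost everywhere, because $W*\rho$ is locally integrable. This proves (1). For (2), apply Lemma~\ref{lem:cont} at a point where $W*\rho=e$.
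\end{proof}

\section{Properties of discrete minimisers}\label{sec:disc}

\subsection{Existence}

\begin{lem}\label{lem:exist}
Assume Hypothesis~\ref{hyp:attr} and fix $N\ge2$. Then $E_N$ has a minimiser, and the diameters of its minimisers are bounded.
\end{lem}

\begin{proof}
Note that $h_N<\infty$. Take a minimising sequence $(\bX^n)_n$. After extraction, each difference $x_i^n-x_j^n$ either converges or tends to infinity. This partitions the indices into clusters $J_1,\dots,J_p$ which move away from each other and which converge, after translations, to configurations $\bY_1,\dots,\bY_p$. By lower semicontinuity,
\begin{equation}\label{eq:clusters}
h_N\ge\sum_\alpha H(\bY_\alpha)+\sum_{\alpha\ne\beta}|J_\alpha||J_\beta|\,W_\infty .
\end{equation}
If $p\ge2$, placing the $\bY_\alpha$ at mutual distances at least $R_W$ gives an energy strictly below the right-hand side, which is impossible. So $p=1$ and $\bY_1$ is a minimiser. The same argument rules out a sequence of minimisers with diverging diameters.
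\end{proof}

\begin{rem}\label{rem:compact}
A compactly supported potential satisfying Hypothesis~\ref{hyp:basic} also has discrete minimisers for every $N$: in \eqref{eq:clusters}, place the $\bY_\alpha$ out of range of each other.
\end{rem}

\subsection{Compactness}

Averaging over the $N$-point subsets of an $(N+1)$-point configuration gives $e_N\le e_{N+1}$. Integrating $H$ against $\rho^{\otimes N}$ gives $e_N\le I(\rho)$. Hence, as in the theory of the transfinite diameter \cite{FN},
\[
e_N\uparrow e_*\quad\text{for some }e_*\in[0,e].
\]
For unstable $W$ the next proposition is proved in \cite{CPT} by concentration-compactness \cite{Lions}. We give a short proof, since Lemma~\ref{lem:split} is also needed in the stable case.

\begin{prop}\label{prop:compact}
Suppose that $e_*<W_\infty$, as is the case when $W$ is unstable. Then $e_*=e$, and every sequence of almost minimisers has a subsequence which converges narrowly, up to translations, to a continuum minimiser.
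\end{prop}

\begin{lem}\label{lem:split}
Let $(\bX_N)$ be almost minimisers such that $\mu_{\bX_N}$ converges vaguely to a measure $\rho$ of mass $m\in[0,1]$. Then, with the convention $0\cdot\infty=0$,
\begin{equation}\label{eq:split}
e_*\ge I(\rho)+(1-m)^2e_*+2m(1-m)W_\infty .
\end{equation}
\end{lem}

\begin{proof}
We have $H(\bX_N)/N^2\to e_*$. Let $\ell\ge0$ and $R>0$ be such that $W\ge\ell$ outside $B_R$, and let $L>0$. Call a particle \emph{inner} if it lies in $B_L$, and \emph{outer} if it lies outside $\overline B_{L+R}$. The lower limits of the fractions of inner and outer particles are at least $\rho(B_L)$ and $1-m$.

If $\phi\in C_c(B_L\times B_L)$, then $N^{-2}\sum_{i\ne j}\phi(x_i,x_j)\to\iint\phi\dd\rho\dd\rho$. Taking the supremum over $0\le\phi(x,y)\le W(x-y)$ bounds from below the contribution of the inner pairs. The outer particles, if there are $k\geq2$ of them, contribute at least $k(k-1)e_k$ to $H$, and each mixed pair contributes at least $\ell$. Since $W\ge0$,
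\[
e_*\ge\iint_{B_L\times B_L}W(x-y)\dd\rho(x)\dd\rho(y)+(1-m)^2e_*+2\rho(B_L)(1-m)\ell .
\]
Let $L\to\infty$ and then $\ell\to W_\infty$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:compact}]
Choose $e_*<\ell<W_\infty$ and $R$ such that $W\ge\ell$ outside $B_R$. Some particle $x_i$ of $\bX_N$ satisfies $\sum_{j\ne i}W(x_i-x_j)\le Ne_*+1$, and we translate it to the origin. Then at most $(Ne_*+1)/\ell$ particles lie outside $B_R$. Hence a subsequence converges vaguely to some $\rho$ of mass $m\ge1-e_*/\ell>0$. As $I(\rho)\ge m^2e\ge m^2e_*$, \eqref{eq:split} gives $m(1-m)(W_\infty-e_*)\le0$. So $m=1$ and the convergence is narrow. Now \eqref{eq:split} reads $I(\rho)\le e_*\le e$.
\end{proof}

\subsection{Confinement estimate}

The following theorem turns narrow convergence into a statement about every single particle.

\begin{thm}\label{thm:confine}
Let $W$ be unstable, and let $(\bX_N)$ be almost minimisers which converge narrowly to a continuum minimiser $\rho$. Suppose that either
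\begin{enumerate}
\item $\lambda:=\lambda_\rho<W_\infty$, or
\item $W(0)<\infty$ and $\lambda:=e$.
\end{enumerate}
Then $\Sigma:=\{W*\rho\le\lambda\}$ is compact and $\max_{x\in\bX_N}\dist(x,\Sigma)\to0$.
\end{thm}

\begin{proof}
By Lemma~\ref{lem:descent} and Theorem~\ref{thm:level}, $\Sigma$ is compact and contains $\supp\rho$. Let $G\supset\Sigma$ be open and bounded. We must show that $G$ contains all the particles for large $N$.

\emph{Case (1).} Let $\bX_N'$ consist of the particles in $G$, let $k=k(N)$ be the number of the others, and let $\mu_N'$ be the restriction of $\mu_{\bX_N}$ to $G$. Since $G$ is open and $\rho(G)=1$, we have $k/N\to0$ and $\mu_N'\to\rho$ narrowly. By Lemma~\ref{lem:descent} there is $\lambda_2>\lambda$ such that $W*\mu_N'\ge\lambda_2$ outside $G$ for large $N$. Discarding the interactions among the $k$ stray particles, we get
\begin{equation}\label{eq:old}
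h_N+1\ge H(\bX_N)\ge H(\bX_N')+2kN\lambda_2 .
\end{equation}

Fix $\lambda_1\in(\lambda,\lambda_2)$. By the definition of $\lambda_\rho$, the set $\{W*\rho\le\lambda_1\}$ has a bounded Borel subset of positive Lebesgue measure. Let $\nu$ be the uniform probability measure on this subset. Then $I(\nu)<\infty$ and $W*\nu$ is continuous. All the $\mu_N'$ are supported in the compact set $\overline G$, so
\[
\int W*\nu\dd\mu_N'\to\int W*\nu\dd\rho=\int W*\rho\dd\nu\le\lambda_1 .
\]
Replace the stray particles by $k$ independent points with law $\nu$ and take the expectation of $H$:
\begin{equation}\label{eq:new}
\begin{aligned}
h_N&\le H(\bX_N')+2kN\int W*\nu\dd\mu_N'+k(k-1)I(\nu)\\
&\le H(\bX_N')+2kN(\lambda_1+o(1)).
\end{aligned}
\end{equation}
As $H(\bX_N')$ is finite, \eqref{eq:old} and \eqref{eq:new} give $2kN(\lambda_2-\lambda_1-o(1))\le1$. Hence $k=0$ for large $N$.

\emph{Case (2).} Here we use the move from \cite[Section 4.3]{CP}. Put $U_i:=\sum_{l\ne i}W(x_i-x_l)$ and choose $j$ with $U_j\le H(\bX_N)/N\le Ne+1/2$. Moving $x_i$ onto $x_j$ increases $H$ by at most $2(U_j+W(0)-U_i)$, so $U_i\le U_j+W(0)+1/2$. Therefore
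\[
W*\mu_{\bX_N}(x_i)=\frac{U_i+W(0)}N\le e+\frac{2W(0)+1}{N}\quad\text{for all }i .
\]
By Lemma~\ref{lem:descent}, no $x_i$ lies outside $G$ once $N$ is large.
\end{proof}

\section{The limit of many particles}\label{sec:limit}

\subsection{Bounded diameter and convergence}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1) and Theorem~\ref{thm:tame}]
Let $W$ be unstable and satisfy Hypothesis \ref{hyp:attr} or \ref{hyp:origin}. By Proposition~\ref{prop:compact}, any sequence of almost minimisers has a subsequence which, after translations, converges narrowly to a continuum minimiser $\rho$. By Theorem~\ref{thm:level}, one of the two cases of Theorem~\ref{thm:confine} applies, and $\lambda=e=2E(\rho)$ if Hypothesis~\ref{hyp:origin} holds. This proves the assertions on convergence and localisation.

It also shows that no sequence $(\bX_N)$ of almost minimisers has $\diam\bX_N\to\infty$. So there are $N_0$ and $K$ such that every almost minimiser with $N\ge N_0$ particles has diameter at most $K$. For such $N$ a minimising sequence is bounded up to translations, and a minimiser exists by lower semicontinuity. Under Hypothesis~\ref{hyp:attr}, Lemma~\ref{lem:exist} covers the finitely many $N<N_0$.
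\end{proof}

\subsection{Divergence of the diameter}\label{sec:growth}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
Stability gives $W_\infty\le e<\infty$. Placing the particles far apart shows that $e_*\le W_\infty$, and a strict inequality would give $e=e_*<W_\infty$ by Proposition~\ref{prop:compact}. So $e_*=W_\infty$. Let $\rho$ be a vague limit of translates of $\mu_{\bX_N}$ along a subsequence, and let $m$ be its mass. Then \eqref{eq:split} becomes
\begin{equation}\label{eq:critical}
I(\rho)\le m^2W_\infty .
\end{equation}
If $W$ is strictly stable this forces $m=0$. As the translations and the subsequence are arbitrary, $\sup_z\mu_{\bX_N}(B_R(z))\to0$ for every $R$.

Now let $W$ be merely stable, and suppose that the diameters are bounded along a subsequence. Then we can arrange that $m=1$ and $\supp\rho\subset B_L$ for some $L$. Let $\rho_z$ be the translate of $\rho$ by a vector $z$ with $|z|\ge2L+R_W$. By \eqref{eq:critical} and Hypothesis~\ref{hyp:attr},
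\[
I\Big(\frac{\rho+\rho_z}2\Big)=\frac12I(\rho)+\frac12\iint W(x-y)\dd\rho(x)\dd\rho_z(y)<W_\infty ,
\]
which contradicts stability.
\end{proof}

\subsection{Comparison with $H$-stability}

A potential with $W_\infty=0$ is \emph{$H$-unstable} if $\inf_Nh_N/N=-\infty$; see \cite{Ruelle}. For bounded continuous potentials this is equivalent to instability \cite{SST}, and \cite[Section 5.1]{CP} asks whether the same holds for the singular potentials treated there. It does not, so instability cannot be replaced by $H$-instability in Theorem~\ref{thm:main}.

\begin{prop}\label{prop:H}
For $0<s<d$ the potential
\[
W(x):=\int_1^\infty t^{s/2-1}g_t(x)\dd t,\qquad g_t(x):=\exp(-t|x|^2)-(2t)^{-d/2}\exp(-|x|^2/2),
\]
is strictly stable and $H$-unstable. It satisfies Hypotheses \ref{hyp:basic}--\ref{hyp:origin} and, if $s<d-2$, all the hypotheses of \cite[Theorem 1.2]{CP}.
\end{prop}

\begin{proof}
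The function $W-\Gamma(s/2)|x|^{-s}$ is smooth with bounded derivatives. At infinity the negative Gaussian dominates both $W$ and its radial derivative, so $W$ increases strictly to $W_\infty=0$. The hypotheses follow, with exponent $\beta=s+2$ in the notation of \cite{CP}.

The Fourier transform
\[
\widehat{g_t}(\xi)=(\pi/t)^{d/2}\big(\exp(-|\xi|^2/(4t))-\exp(-|\xi|^2/2)\big)
\]
vanishes at $0$ and is positive elsewhere. Hence $\iint g_t(x-y)\dd\rho(x)\dd\rho(y)>0$ for all $\rho\in\cP(\R^d)$. The negative part of $t^{s/2-1}g_t$ is integrable in $t$, uniformly in $x$, so integration in $t$ gives $I(\rho)>0$. Also $W\in L^1(\R^d)$ and $\int W=0$.

Divide $Q=[0,L]^d$, with $L$ an integer, into $N=(nL)^d$ translates of $q=[0,1/n]^d$. Place one particle uniformly at random in each, independently. Taking expectations,
\[
\frac{h_N}N\le\frac{n^d}{L^d}\iint_{Q\times Q}W(x-y)\dd x\dd y-n^{2d}\iint_{q\times q}W(x-y)\dd x\dd y .
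\]
As $L\to\infty$ the first term tends to $n^d\int W=0$. So $\inf_Nh_N/N\le-\inf_{|x|\le\sqrt d/n}W(x)$, and the right-hand side tends to $-\infty$ as $n\to\infty$.
\end{proof}

\section{An unstable potential without confinement}\label{sec:counter}

We now prove Theorem~\ref{thm:counter}. At each scale $j$ the potential lets a cluster subdivide in two ways. It can use \emph{wells}, which can be subdivided again at the next scale. Or it can use \emph{dips}, which are cheaper but hold one particle each. The number $N_k$ exceeds by one the total capacity of the dips at scale $k$, and the extra particle turns out to be expelled.

\subsection{Construction of the potential}

We may assume that $\omega(r)\le\log(1/r)$. Put $M_0:=1$ and, for $j\ge1$,
\begin{gather*}
b_j:=100M_{j-1},\qquad M_j:=b_jM_{j-1}=100M_{j-1}^2,\\
N_j:=M_{j-1}M_j+1,\qquad P_j:=3N_{j+1},\qquad\gamma_j:=\frac1{25M_j^2}.
\end{gather*}
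Put $r_0:=1$ and define recursively
\[
a_j:=\frac{r_{j-1}}{10b_j},\qquad a_j':=\frac{a_j}{10M_j},\qquad 0<r_j\le\frac{a_j'}{100},
\]
where $r_j$ is so small that $\omega(r)\ge P_1+\dots+P_{j+1}$ for $r\le10r_j$. Then put $w_j:=r_{P_j}/4$, so that $w_j<r_j$. Fix a unit vector $\theta$ and let
\[
\Lambda_j:=\{ia_j\theta: i\in\Z,\ |i|<b_j\},\qquad D_j:=\{ia_j'\theta: i\in\Z,\ 0<|i|<M_j\}.
\]
The wells and dips of scale $j$ are the balls making up $\cW_j:=\Lambda_j+B_{r_j}$ and $\cD_j:=D_j+B_{w_j}$. They have disjoint closures and lie in $B_{r_{j-1}/5}$. Since the points of $D_j$ have norm between $a_j'$ and $a_j/10$,
\begin{equation}\label{eq:apart}
\cD_j\cap(a_j\Z\theta+B_{2r_j})=\emptyset .
\end{equation}
Choose an even $V_j\in C_c^\infty(B_{10r_{j-1}})$ with $0\le V_j\le P_j$ such that
\begin{itemize}
\item $V_j=P_j$ on $\overline B_{9r_{j-1}}\setminus(\cW_j\cup\cD_j)$;
\item $V_j\ge1$ on $\cW_j$, and $V_j=1$ on $\Lambda_j+\overline B_{r_j/2}$;
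\item $V_j=0$ on $D_j$.
\end{itemize}
Let $\chi\in C_c^\infty(B_2)$ be even, with $0\le\chi\le1$ and $\chi=1$ on $B_1$. Let $\tau$ be smooth, even, zero on $\overline B_1$, positive elsewhere, and tending to $0$ at infinity. We define
\[
W:=-2\chi+\sum_{j\ge1}V_j,\qquad\widetilde W:=W+\tau .
\]

The sum is locally finite off the origin, so both potentials are smooth there. On $\overline B_{r_m/2}$ we have $V_1=\dots=V_m=1$. Hence $W(x)\to+\infty=W(0)$ as $x\to0$, and
\begin{equation}\label{eq:core}
W+2\ge P_j\quad\text{on }B_{2w_j}.
\end{equation}
If $j\ge1$ and $10r_{j+1}\le|x|<10r_j$, then $W(x)\le P_1+\dots+P_{j+1}\le\omega(|x|)$. So both potentials obey the required bound near the origin and satisfy Hypothesis~\ref{hyp:basic}.

Consider the points $\sum_{j\ge1}i_ja_j\theta$ with digits $0\le i_j<b_j$. Note that $\sum_{l>j}b_la_l\le r_j/5$ for all $j\ge0$. If two such points first differ in the $j$th digit, their difference $x$ lies in $\Lambda_j+\overline B_{r_j/5}$ and satisfies $10r_j<|x|\le r_{j-1}/5$. Therefore
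\begin{equation}\label{eq:digits}
V_l(x)=1\ \text{ for }l\le j,\qquad V_l(x)=0\ \text{ for }l>j .
\end{equation}
Let $\rho$ be the law of such a point with independent uniform digits. For both potentials, $I(\rho)=-2+\sum_{j\ge0}1/M_j<-0.98$. So both are unstable.

\subsection{Splitting of the minimisers}

\begin{lem}\label{lem:magic}
Let $k\ge2$ and $N=N_k$. Any minimiser $\bX$ of $E_N$, for $W$ or for $\widetilde W$, splits into two nonempty groups at distance more than $2$ from each other.
\end{lem}

\begin{proof}
The particles are distinct, so we treat $\bX$ as a set. Suppose that it does not split. We reach a contradiction in five steps.

\emph{Step 1: two consequences of minimality.} Sending a particle to infinity cannot lower the energy. Since $\widetilde W\ge W$, in both cases
\begin{equation}\label{eq:bound}
\sum_{y\in\bX\setminus\{x\}}\big(W(x-y)+2\big)\le2N\quad\text{for all }x\in\bX .
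\end{equation}
The terms of this sum are nonnegative, as $W+2\ge\sum_jV_j$.

Next, compare $\bX$ with the $N-1$ points
\[
\sum_{j=1}^{k-1}i_ja_j\theta+ia_k'\theta,\qquad 0\le i_j<b_j,\quad 0\le i<M_k,
\]
together with one particle sent to infinity. If two of these points first differ in a digit $j<k$, their difference satisfies \eqref{eq:digits}. If they differ only in $i$, their difference lies in $D_k$, where $V_l=1$ for $l<k$ and $V_l=0$ for $l\ge k$. The limiting value of $H$ for this competitor is thus
\[
-2(N-1)(N-2)+\sum_{j=1}^{k-1}\Big(\frac{(N-1)^2}{M_{j-1}}-(N-1)\Big).
\]
Writing $S_j:=\sum_{x\ne y\in\bX}V_j(x-y)\ge0$, a sum over ordered pairs, we obtain
\begin{equation}\label{eq:budget}
\sum_{j\ge1}S_j\le H(\bX)+2N(N-1)\le\sum_{j=1}^{k-1}\Big(\frac{N^2}{M_{j-1}}-N\Big)+5N .
\end{equation}

\emph{Step 2: exceptional particles are rare.} For $1\le j\le k-1$, call $y\in\bX$ \emph{$j$-exceptional} for $x\in\bX$ if $x-y\in\overline B_{9r_{j-1}}\setminus\cW_j$. By \eqref{eq:bound}, at most $2N/P_j$ such particles have $V_j(x-y)=P_j$. The others lie in $x-\cD_j$, which consists of fewer than $2M_j$ balls of radius $w_j$. By \eqref{eq:core} and \eqref{eq:bound}, each of these balls holds at most $1+2N/P_j$ particles. As $N\ge N_{j+1}>100M_j^3$ and $P_j>300M_j^3$, the number of particles which are $j$-exceptional for $x$ is at most
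\[
2M_j+\frac{6M_jN}{P_j}\le\gamma_jN .
\]

\emph{Step 3: $\diam\bX<1$.} Since $N>10^8$, \eqref{eq:budget} gives $H(\bX)\le-0.9N^2$. Both potentials are at least $-2\cdot\mathbf 1_{B_2}$, so some particle $x_0$ has at least $N/3$ particles in $B_2(x_0)$. Let $x,y\in\bX\cap B_7(x_0)$. As $2\gamma_1<1/3$, some particle $z\in B_2(x_0)$ is $1$-exceptional for neither of them. Then $x-z$ and $y-z$ lie in $\cW_1\subset B_{1/5}$, so $|x-y|<2/5$. Thus the group $\bX\cap B_7(x_0)$ has diameter less than $1$ and is at distance more than $6$ from all other particles. Since $\bX$ does not split, this group is all of $\bX$.

\emph{Step 4: cells.} We show by induction on $j=0,\dots,k-1$ that:
\begin{enumerate}
\item[(i)] $\bX$ is partitioned into at most $M_j$ sets of diameter less than $2r_j$, called \emph{$j$-cells};
\item[(ii)] if $j\le k-2$, each $j$-cell has more than $2\gamma_{j+1}N$ particles;
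\item[(iii)] $S_l\ge N^2/M_{l-1}-N$ for $1\le l\le j$.
\end{enumerate}
Step 3 is the case $j=0$. Let $1\le j\le k-1$ and let $C$ be a $(j-1)$-cell. Given $x,y\in C$, by (ii) and Step 2 some $z\in C$ is $j$-exceptional for neither. Hence $x-y\in ia_j\theta+B_{2r_j}$ for some integer $|i|<2b_j$. Since $6r_j<a_j$, we can label the particles of $C$ by integers $\iota(x)$ so that
\[
x-y\in(\iota(x)-\iota(y))a_j\theta+B_{2r_j}\quad\text{for all }x,y\in C .
\]
The $j$-cells in $C$ are defined as the nonempty level sets of $\iota$. There are at most $2b_j$ of them, and their diameters are less than $2r_j$. By \eqref{eq:apart} no difference of points of $C$ lies in $\cD_j$, so $V_j\ge1$ on all these differences. Summing over the at most $M_{j-1}$ cells $C$ and using the Cauchy--Schwarz inequality gives (iii). We also note that
\begin{equation}\label{eq:window}
|\iota(x)-\iota(y)|\ge b_j\ \Longrightarrow\ V_j(x-y)=P_j\text{ and $y$ is $j$-exceptional for $x$.}
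\end{equation}

If $j=k-1$, then $P_j=3N$. By \eqref{eq:bound} and \eqref{eq:window}, the labels in $C$ differ by less than $b_j$. So $C$ contains at most $b_j$ $j$-cells, and (i) follows.

Now let $j\le k-2$. Call a $j$-cell \emph{heavy} if it has more than $\gamma_jN$ particles. By \eqref{eq:window} and Step 2, every label in $C$ differs by less than $b_j$ from the label of every heavy cell in $C$. So $C$ contains at most $b_j$ heavy cells, and if it contains exactly $b_j$ then it contains no other $j$-cell. Since $\gamma_j>2\gamma_{j+1}$, (i) and (ii) follow once we show that there are at least $M_j$ heavy cells in total.

Suppose that there are at most $M_j-1$. The other $j$-cells hold at most $2M_j\gamma_jN$ particles in all. For $x,y$ in the same $j$-cell we have $V_{j+1}(x-y)\ge1$ unless $y$ is $(j+1)$-exceptional for $x$. By Step 2 and the Cauchy--Schwarz inequality,
\[
S_{j+1}\ge\frac{(1-2M_j\gamma_j)^2}{M_j-1}N^2-N-\gamma_{j+1}N^2\ge\Big(\frac1{M_j}+\frac1{M_j^2}-6\gamma_j\Big)N^2-N .
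\]
On the other hand, \eqref{eq:budget} and (iii) give
\[
S_{j+1}\le\Big(\frac1{M_j}+\frac2{M_{j+1}}\Big)N^2-N+5N .
\]
Together these yield $M_j^{-2}\le6\gamma_j+2/M_{j+1}+5/N<\frac13M_j^{-2}$, which is absurd. This completes the induction.

\emph{Step 5: the overfull cell.} As $N=M_{k-1}M_k+1$, some $(k-1)$-cell $C$ has more than $M_k$ particles. Since $P_k>2N$, \eqref{eq:core} and \eqref{eq:bound} show that
\begin{equation}\label{eq:hard}
x-y\in(\cW_k\cup\cD_k)\setminus B_{2w_k}\quad\text{for all distinct }x,y\in C .
\end{equation}
By \eqref{eq:budget} and (iii), $S_k\le5N<M_k^2$. So these differences cannot all lie in $\cW_k$, and there are $x,y\in C$ with $x-y\in\cD_k$.

Let $z\in C\setminus\{x,y\}$ and suppose that $z-x\in\cW_k$. Then $z-y\notin\cW_k$ by \eqref{eq:apart}, so $z-y\in\cD_k$ and
\[
z-x\in\{ia_k'\theta:|i|<2M_k\}+B_{2w_k}.
\]
This set lies in $B_{a_k/4}$, so it meets only the central well $B_{r_k}$, and it does so only in $B_{2w_k}$. This contradicts \eqref{eq:hard}. Hence $z-x\in\cD_k$ for every $z\in C\setminus\{x\}$.

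Repeating the argument with each such $z$ in place of $x$, we find that all differences of distinct points of $C$ lie in $\cD_k$. As $3w_k<a_k'$, the particles of $C$ can then be labelled by distinct integers which differ pairwise by less than $M_k$. So $C$ has at most $M_k$ particles, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
Let $k\ge2$. For $W$, a minimiser of $E_{N_k}$ exists by Remark~\ref{rem:compact}. The two groups given by Lemma~\ref{lem:magic} interact nonnegatively, because $W\ge0$ outside $B_2$. Translating one of them beyond the range of $W$ does not increase the energy, so we obtain minimisers of arbitrarily large diameter.

For $\widetilde W$, the two groups of a minimiser would have a strictly positive interaction. Translating one of them far away would lower the energy, so no minimiser exists.
\end{proof}

\begin{rem}
For every $\eps>0$ the potential $W-\eps\exp(-|x|^2)$ is unstable and satisfies Hypothesis~\ref{hyp:attr}. By Theorem~\ref{thm:main}, an arbitrarily weak attractive tail therefore restores the uniform bound on the diameter.
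\end{rem}

\end{document}
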